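# Universally tight contact structures on graph manifolds are hypertight

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that every universally tight contact structure on a closed aspherical graph manifold has a Reeb field with no contractible periodic orbit. On graph manifolds, Hofer's sufficient conditions for the existence of a contractible orbit are therefore also necessary, up to finite covers. The Reeb fields are assembled from circle-invariant flows and geodesic flows of surfaces with cone points. A contractible orbit would produce an overtwisted disc in the universal cover.

## 1 Introduction

Tightness can be strengthened in a topological way and in a dynamical way. A contact structure is *universally tight* if its lift to the universal cover is tight. Following Colin and Honda [CH], it is *hypertight* if one of its Reeb fields has no contractible periodic orbit. This paper compares the two notions.

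Manifolds are connected, oriented and of dimension three. Contact structures are positive and cooriented.

**Theorem 1.1** (Hofer [Hof]). *A Reeb field on a closed contact manifold $(V,\xi)$ has a contractible periodic orbit if $\xi$ is overtwisted, if $\pi_2(V)\neq0$, or if $V=S^3$.*

Apply this to finite covers and use residual finiteness [He]. It follows that a hypertight structure is universally tight and lives on an aspherical manifold.

**Question 1.2.** Is every universally tight contact structure on a closed aspherical manifold hypertight?

The known hypertight structures are built together with their Reeb fields. Colin and Honda construct one on every closed irreducible toroidal manifold. Ghiggini [Gh] gives examples with vanishing Ozsváth–Szabó invariant. Zung [Zu] obtains one by perturbing any $C^2$ foliation without invariant transverse measure. For Question 1.2 one must instead start from a structure about which nothing is known except that its universal cover is tight.

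A *graph manifold* is a manifold that is cut into Seifert manifolds by a possibly empty family of incompressible tori. By geometrization, these include all closed irreducible manifolds with no hyperbolic piece.

**Theorem 1.3.** *A contact structure on a closed aspherical graph manifold is hypertight if and only if it is universally tight.*

This gives a converse to Hofer's theorem.

**Corollary 1.4.** *Let $\xi$ be a contact structure on a closed graph manifold. Every Reeb field of $\xi$ has a contractible periodic orbit if and only if some finite cover satisfies one of the three hypotheses of Theorem 1.1. In particular, $\xi$ is hypertight as soon as one of its finite covers is.*

The link of a normal surface singularity is an irreducible graph manifold [Ne], and its canonical contact structure is universally tight [LO].

**Corollary 1.5.** *The canonical contact structure on such a link is hypertight if and only if the link has infinite fundamental group.*

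We do not settle Question 1.2 for manifolds with a hyperbolic piece.

The closest earlier work concerns closed Seifert manifolds. Massot [Ma1, Ma2], building on Giroux [Gi3] and Honda [Ho2], shows that their universally tight structures are transverse to a circle action or invariant under one. Bowden [Bo] relates these structures to foliations, using branched covers of structures tangent to the fibers. We use their normal forms and this branched picture.

The main new difficulty comes from tori of the decomposition that cannot be made pre-Lagrangian. Our Reeb flow crosses them in both directions, as the flows of Handel and Thurston do [HT]. Unlike theirs, it can return many times to the same lift of a torus. Each such lift is divided into a linearly ordered family of strips. We show that a return to a higher strip forces a bypass of one sign, and a return to a lower strip forces a bypass of the other sign. Universal tightness forbids having both, so no orbit closes up in the universal cover.

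Sections 2 and 3 cut the manifold into blocks, and Section 4 defines the signs. Sections 5 and 6 construct the contact form. Section 7 proves the theorem, using two lemmas on fibrations that are proved in Section 8.

## 2 Convex tori and invariant blocks

We use the basic theory of convex surfaces and bypasses [Gi1, Ho1]. On a manifold with boundary, a *deformation* is a path of contact structures along which the boundary stays convex. If a closed contact manifold is cut along convex tori, deforming the pieces does not change the isotopy class of the structure. A torus is *pre-Lagrangian* if its characteristic foliation is linear.

Let $\xi$ be invariant under a locally free circle action, with generator $\partial_\vartheta$ of period $1$ and base orbifold $F$. For an invariant contact form $\alpha$, the function $H=\alpha(\partial_\vartheta)$ vanishes transversally along a multicurve $\Gamma\subset F$. Conversely, every function with the same signs that vanishes transversally along $\Gamma$ comes from an invariant form for $\xi$. The Reeb field projects to a Hamiltonian field of $H$. It is therefore vertical over the critical points of $H$, and elsewhere it follows the level curves. We orient $F$ so that larger values of $H$ are on the left.

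An *invariant block* is a compact contact manifold with such an action, whose singular fibers are transverse to $\xi$ and whose boundary tori are of the following two kinds.

- An *open* torus lies over a curve that meets $\Gamma$ transversally and at least once. It is convex, and its dividing curves are fibers, one between each two consecutive endpoints of $\Gamma$.
- A *closed* torus lies over a curve that misses $\Gamma$. It has a collar on which the action extends to a contact action of $T^2$.

The dividing curves of a convex torus will be called *ridges*, and the annuli between them *strips*. By Lutz's theorem [Lu], the invariant structure near an open torus can be changed at will by a deformation, as long as $\Gamma$ and the signs of $H$ are kept. A *toric layer* is a thickened torus with a $T^2$-invariant contact structure.

We need the following parts of the classification of tight structures.

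**Theorem 2.1** (Giroux [Gi2, Gi3], Honda [Ho1, Ho2]). *Let $(M,\xi)$ be universally tight, with nonempty convex boundary. The following hold up to deformation.*

(a) *If $M=F\times S^1$ and the ridges are vertical, then $M$ is an invariant block for the vertical action.*

(b) *If $M$ is a solid torus, it is an invariant block. It contains convex tori with two ridges of every rational slope between the boundary slope (included) and the meridian (excluded). Suppose that $\partial M$ has two ridges, each meeting the meridian $m$ times. For $m=1$ the structure is unique. For $m\geq2$ there are exactly two structures. In the universal cover $D^2\times\mathbb R$, they are given by the two systems of $m$ arcs in $D^2$ that cut off every other ridge.*

(c) *If $M$ is a thickened torus, it is either an invariant block or the union of a toric layer and two invariant blocks. The second description applies whenever $M$ contains a pre-Lagrangian torus parallel to the boundary.*

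## 3 Tangent blocks

### Unit tangent bundles

Let $F$ be an oriented Riemannian surface with curvature $K$ and area form $dA$. Its unit tangent bundle $UF$ carries the geodesic field $X$, the perpendicular horizontal field $Y$ and the vertical field $Z$. The dual coframe $(\lambda,\lambda',\psi)$ satisfies
$$d\lambda=\psi\wedge\lambda',\qquad d\lambda'=-\psi\wedge\lambda,\qquad d\psi=-K\,dA,\qquad dA=\lambda\wedge\lambda'.$$
We orient $UF$ by $\lambda\wedge d\lambda=-\psi\wedge dA$. For a metric $dr^2+\rho(r)^2d\vartheta^2$, with $\phi$ the angle measured from $\partial_r$,
$$\lambda=\cos\phi\,dr+\rho\sin\phi\,d\vartheta,\qquad \psi=d\phi+\rho'\,d\vartheta. \tag{1}$$

Along a boundary curve we always take $\partial_r$ to point into the surface. The ridges are then $\{\cos\phi=0\}$. The geodesic flow enters through the strips where $\cos\phi>0$ and leaves through the others.

Let $E$ be the Euclidean plane or a hyperbolic plane, and let $\widetilde{UE}$ be the universal cover of $UE$. The forward endpoint of a geodesic on the circle at infinity lifts to a function
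$$e\colon\widetilde{UE}\to\mathbb R,\qquad Xe=0,\quad Ze>0.$$
Over a geodesic of $E$, the function $e$ maps the strips onto disjoint open intervals, ordered in the same way as $\phi$.

### Normal forms

Let $N$ be an aspherical Seifert manifold with orientable base that is neither a solid torus nor a thickened torus. Let $\xi$ be universally tight on $N$, with convex or empty boundary. We allow the fibration to vary by isotopy.

**Lemma 3.1.** *If some Legendrian regular fiber has nonnegative twisting, then the complement of a collar of $\partial N$ deforms to an invariant block.*

*Proof.* By stabilizing, we obtain disjoint Legendrian fibers of twisting zero. Through them pass convex vertical tori, one parallel to each boundary component, one around each singular fiber, and one around a regular fiber. Their ridges are vertical. Apply Theorem 2.1(a) and (b). ∎

**Lemma 3.2** (compare [Gi3, Ho2, Ma1]). *Suppose that the maximal twisting of a regular fiber is $-n<0$. Remove from $N$ a suitable collar of $\partial N$, a solid torus $U_j$ around each singular fiber and, if $N$ is closed, one more solid torus around a regular fiber. On the remaining manifold $N_0=F_0\times S^1$, the structure $\xi$ can be taken to be the pullback of $\ker\lambda$ by an $n$-fold fiberwise covering $N_0\to UF_0$.*

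*Proof.* A fiber of twisting $-n$ has a neighborhood foliated by Legendrian copies. Around each singular fiber choose $U_j$ with convex boundary containing one of these copies. By maximality the copy meets the ridges minimally, so $\partial U_j$ can be ruled by fibers of twisting $-n$. A convex surface ruled by Legendrian circles has a neighborhood foliated by such circles.

Now enlarge the region where the fibers are Legendrian by adding convex vertical annuli, one at a time. None has a boundary-parallel dividing arc, since a bypass would increase the twisting. So each annulus can be ruled by fibers. Continue until the region is $N_0$. The covering sends a point to the cooriented line of $TF_0$ onto which $\xi$ projects. ∎

We call $B=N_0\cup\bigcup U_j$ a *tangent block*. Its base $F$ is obtained from $F_0$ by adding discs with centers $p_j$.

Fix one solid torus $U=U_j$. On $\partial U$, let $h$ be the fiber, oriented by increasing $\phi$, and let $s$ be a section going counterclockwise around $p_j$. The slope of $xs+yh$ is $y/x$. We have $\int_hd\phi=2\pi n$ and $\int_sd\phi=-2\pi a$ for an integer $a$, and we choose $s$ so that $1\le a\le n$. The ridges have slope $a/n$. Let $\mu=p/q$, with $q>0$, be the slope of the meridian.

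The slopes of convex tori decrease as one moves into $U$. (The direction can be checked on the unit tangent bundle of a Euclidean disc, where $a=n=1$ and $\mu=0$.) A torus with two ridges whose slope has denominator $n'$ carries a fiber of twisting $-n'$. Hence
$$\mu<a/n,\ \text{ and }\ (\mu,a/n]\ \text{ contains no fraction with denominator less than } n. \tag{2}$$
In particular $\partial U$ has two ridges, each meeting the meridian $m=aq-np\geq1$ times. Define the *angle*
$$\theta=2\pi m/q=2\pi n\,(a/n-\mu).$$

We call $U$ a *vortex* if $m\geq2$. If $m=1$, Theorem 2.1(b) shows that $\xi$ is given on $U$ by the form $\lambda$ of an orbifold with a cone point of order $q$.

If $\partial N\neq\emptyset$, we may assume that every $\theta_j<2\pi$. For $n=1$, shrink $U_j$ at the start of the construction so that its boundary slope is the smallest integer above $\mu$. For $n\geq2$, property (2) gives $\mu\geq\frac{a-1}{n-1}\geq\frac{a-1}{n}$. Both inequalities are equalities only if $\mu=0$, which is impossible for a singular fiber.

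Set
$$\mathcal A(B)=-2\pi\chi(F)+\sum_j(2\pi-\theta_j),$$
where $\chi(F)$ is the Euler characteristic of the underlying surface. We call $B$ *hyperbolic*, *flat* or *spherical* according as $\mathcal A(B)$ is positive, zero or negative. We record three consequences.

- A flat or spherical block with boundary has a disc as its base.
- A block without vortices is not spherical, since $N$ is aspherical.
- A flat block with boundary and without vortices has exactly two cone points, both of order two. We call it a *Klein block*.

### Decomposition

From now on, $\xi$ is a universally tight structure on a closed aspherical graph manifold $V$.

**Proposition 3.3.** *The manifold $(V,\xi)$ is a union of tangent blocks, invariant blocks and toric layers, glued along incompressible tori. Each boundary torus of a tangent block is an open torus of an invariant block, and each closed torus bounds a toric layer.*

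*Moreover, if a tangent block contains a pre-Lagrangian torus parallel to its boundary torus $T$, then some toric layer is parallel to $T$.*

*Proof.* If $V$ is a torus bundle, cut it along a convex fiber and apply Theorem 2.1(c). Otherwise choose incompressible tori that cut $V$ into Seifert pieces as above. The bases can be taken orientable, because the twisted $I$-bundle over the Klein bottle also fibers over a disc.

In the isotopy class of this family of tori, take a representative with as many pre-Lagrangian components as possible. Remove thin neighborhoods of the tori, with convex boundary, and apply Lemma 3.1 or 3.2 to each piece. What remains consists of thickened tori, to which we apply Theorem 2.1(c). All these submanifolds are $\pi_1$-injective, hence universally tight.

In the situation of the last assertion, maximality implies that the torus of the family parallel to $T$ is pre-Lagrangian. Theorem 2.1(c) then provides the toric layer. ∎

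## 4 Sign lemma

A *wall* is a lift of an open torus to the universal cover $\widetilde V$. A *cylinder* is a lift of the boundary of a vortex. Let $W$ be a wall or a cylinder. A *cap* at a ridge of $W$ is a bypass, contained in one side of $W$, whose attaching arc crosses that ridge and ends on the two neighboring ridges. The existence of a cap does not depend on the choice of this arc, and is preserved by deformations.

We use two standard facts [Ho1].

- Two caps at the same ridge, on opposite sides, form an overtwisted disc.
- In an invariant structure whose multicurve $\Gamma$ is disconnected, an arc of $\Gamma$ that cuts off a single ridge gives a cap at that ridge.

Let $\widetilde B$ be a lift of a tangent block, and let $W$ be one of its walls or cylinders. A cap on $W$ is *inner* if it lies on the side of $N_0$, and *outer* otherwise. For $\sigma=\pm1$, we give the sign $\sigma$ to inner caps at $\phi\equiv\sigma\pi/2$ and to outer caps at $\phi\equiv-\sigma\pi/2$, modulo $2\pi$.

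In both cases the sign has the same meaning. Start from the strip through which the geodesic flow enters the side containing the cap, and cross the ridge to the strip through which it comes back. Then $\sigma$ is the direction in which $\phi$ has moved.

We say that $B$ *has sign $\sigma$* if some wall or cylinder of $\widetilde B$ carries an outer cap of sign $\sigma$.

**Lemma 4.1.** *Let $B$ be a tangent block other than a Klein block, and suppose it has sign $\sigma$. Then every wall of $\widetilde B$ has an inner cap at every ridge $\phi\equiv\sigma\pi/2$, and $B$ does not have sign $-\sigma$.*

*Proof.* Caps can be transported across the block. Join two distinct walls or cylinders $W$ and $W'$ by an embedded arc in the base, orthogonal to both. The surface over this arc is ruled by fibers, and the normal vectors to the arc form Legendrian arcs joining the ridges of $W$ to those of $W'$. An outer cap on $W'$, attached along a fiber, therefore extends across this surface to an inner cap on $W$. The angle $\phi$ changes by $\pi$ modulo $2\pi$, so the sign is preserved.

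Suppose first that $B$ has a vortex. By Theorem 2.1(b) there is a sign $\sigma_0$ such that its cylinders have outer caps at all ridges $\phi\equiv-\sigma_0\pi/2$. There are infinitely many of these cylinders. By transport, every wall and every cylinder has inner caps at all ridges $\phi\equiv\sigma_0\pi/2$. An outer cap of sign $-\sigma_0$ would sit at one of these ridges and give an overtwisted disc. Hence $\sigma=\sigma_0$, and the lemma follows.

Suppose now that $B$ has no vortex. Then $F$ is a hyperbolic orbifold with geodesic boundary, and $\widetilde B$ is the part of $\widetilde{UE}$ over a convex domain. Let $\Lambda\subset\mathbb R$ be the preimage of the limit set. The function $e$ maps the exit strips of the walls onto the gaps of $\Lambda$.

The group $\pi_1(B)$ acts minimally on $\Lambda$. Indeed, its action on $\mathbb R/2\pi n\mathbb Z$ has no finite orbit, and so has a unique minimal set. By uniqueness this set is invariant under translation by $2\pi$, and it projects onto the limit set.

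Let $J'$ be the gap of the exit strip next to the given outer cap. Let $J$ be the image under $e$ of any entrance strip of any wall $W$. The interval $J$ meets $\Lambda$, so it contains a translate of $J'$. The common perpendicular of $W$ and the translated wall then lifts to an orbit from the chosen entrance strip to the translated exit strip. Transporting the cap along it gives an inner cap of sign $\sigma$ next to the chosen strip. This proves the first assertion, and the second follows as before. ∎

Reversing the orientation of $F$ reverses signs. **We assume from now on that every block as in Lemma 4.1 that has a sign has sign $+$.**

## 5 Reeb fields

### Branched forms

Let $B$ be a tangent block. Give $F$ a metric with cone angle $\theta_j$ at $p_j$ and with constant curvature near these points. The complement in $B$ of the cores of the $U_j$ covers $U(F\setminus\{p_j\})$.

In polar coordinates at $p_j$, the meridian increases $\vartheta$ by $2\pi m$ and decreases $\phi$ by $2\pi m$. So the universal cover of $U_j$ is the $m$-fold cover of a tube in $\widetilde{UE}$, branched along a fiber. We use the smooth structure in which this cover is $w\mapsto w^m$. The forms $\lambda$ and $\psi$ are then smooth on $B$. Along the core of a vortex, $\lambda$, $d\lambda$ and $d\psi$ vanish, while $\psi$ does not.

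Let $\alpha_0$ be a form that is contact away from these cores and equal to $c_0\lambda+c\psi$ near them, with $c_0,c>0$. Let $\eta$ be a $1$-form with $\alpha_0\wedge d\eta>0$ along the cores. Then $\alpha_0+\varepsilon\eta$ is contact for small $\varepsilon>0$, as in [Go]. The condition on $\eta$ is convex, so the result is well defined up to deformation. We call it the *smoothing* of $\alpha_0$.

**Lemma 5.1.** *If $\alpha_0$ is $C^1$-close to $\lambda$ and equals $c_0\lambda+c\psi$ on the vortices, with $c>0$, then its smoothing is a deformation of $\xi|_B$.*

*Proof.* Outside the vortices the smoothing is close to $\lambda$. On a vortex, take $\eta$ invariant under $\partial_\vartheta$. By (1), the function $H$ is close to $c_0\rho\sin\phi+c\rho'$. Its zero set in the universal cover consists of $m$ arcs that cut off the ridges $\phi\equiv-\pi/2$. This is the structure of sign $+$ in Theorem 2.1(b). ∎

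We have $(\lambda+c\psi)\wedge d(\lambda+c\psi)=(1+c^2K)\,\lambda\wedge d\lambda$. If $K\geq0$ and the boundary has a flat cylindrical collar, we may therefore increase $c$ freely. We obtain:
$$\text{the smoothing of } \psi+s\lambda \text{ is a deformation of } \xi|_B \text{ for every } s>0. \tag{3}$$

### Spherical blocks

**Lemma 5.2.** *A spherical block deforms to a union of invariant blocks and toric layers.*

*Proof.* Since $\mathcal A(B)<0$, we can choose the metric with $K\geq0$, with $K$ not identically zero, and flat near the cone points and the geodesic boundary. This amounts to solving a Poisson equation on $F$ or on its double.

Choose a $1$-form $\beta$ on the base orbifold such that $-d\beta>0$ on $\{K=0\}$ and $\beta=-r\,d\vartheta$ near the boundary $\{r=0\}$. For $\alpha_s=s\lambda+\psi+\varepsilon\beta$ we have
$$\alpha_s\wedge d\alpha_s=s^2\lambda\wedge d\lambda+s\varepsilon\,\beta\wedge d\lambda+\psi\wedge(d\psi+\varepsilon\,d\beta).$$
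In a smooth metric on $B$, the first term is at least $s^2|\lambda|^2/C$, the second is at most $Cs\varepsilon|\lambda|$ in absolute value, and the third is at least $\varepsilon/C$. So for small $\varepsilon$ the form $\alpha_s$ is contact for all $s\geq0$. By (3), it defines a deformation of $\xi|_B$ when $s>0$.

For small $s$, replace $s\lambda$ by $s\,v(r)\lambda$, where $v$ is a cutoff function supported in a thin collar and equal to $1$ near the boundary. Outside that collar the form is invariant under the Seifert action and transverse to it. On the collar it is invariant under $\partial_\vartheta$. Just inside the collar it is invariant under both. ∎

We apply this lemma to all spherical blocks. Every remaining tangent block is hyperbolic or flat.

### Hyperbolic and flat blocks

**Lemma 5.3.** *The surface $F$ has a metric of constant curvature $-k^2\le0$, with cone angles $\theta_j$ and geodesic boundary, for which all ridges of $\partial B$ have length $1$.*

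*Proof.* If $F$ is closed or a disc, apply Troyanov's theorem [Tr] to $F$ or to its double. It gives a metric of constant curvature with the prescribed angles in any conformal class, unique up to scale, whenever $\mathcal A\geq0$. Then rescale.

Otherwise cut $F$ into pairs of pants and annuli with one cone point. Each piece has a hyperbolic metric with any prescribed small boundary lengths. For an annulus, start from a triangle with one angle $\theta_j/2<\pi$ and two ideal vertices. Move the third side slightly, so that it lies at prescribed small distances from the other two, and double the resulting pentagon. The length of a ridge is a fixed multiple of the length of the boundary curve below it. So we can make all ridges equally long, and rescale. ∎

Let $\mathrm{dev}\colon\widetilde B\to\widetilde{UE}$ be the developing map, and let $\Phi_\tau$ be the flow of $-Y$. The structure equations give $\Phi_\tau^*\lambda=c_0\lambda+c\psi$, with $c_0,c>0$ when $\tau>0$.

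Take the vortices to lie over small discs. Let $\kappa$ be a cutoff function on $F$, equal to $1$ on these discs and supported near them. For small $\tau>0$ set
$$D=\Phi_{\tau\kappa}\circ\mathrm{dev},\qquad \alpha_0=D^*\lambda .$$
The form $\alpha_0$ descends to $B$, equals $\lambda$ away from the vortices, and satisfies the hypotheses of Lemma 5.1.

Let $\Omega\geq0$ be a $2$-form on the base orbifold, supported in the discs under the vortices and positive at their centers.

**Lemma 5.4.** *For $\varepsilon>0$, the cores of the vortices are orbits of the kernel of $d\alpha_0-\varepsilon\Omega$. Along every other orbit, $e\circ D$ is nondecreasing. No orbit contained in $\widetilde B$ is closed.*

*Proof.* On a core the $2$-form equals $-\varepsilon\Omega$, whose kernel is vertical. Elsewhere on a vortex, write $\Omega=b\,dA$. The kernel is directed by $c_0X+(cK+\varepsilon b)Z$. Its image under $D$ is a positive multiple of $X$ plus $\varepsilon b\,(\Phi_\tau)_*Z$. Outside the vortices its image is directed by $X$.

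For small $\tau$, the derivative of $e$ along $(\Phi_\tau)_*Z$ is positive. So $e\circ D$ is nondecreasing, and it increases strictly where $b>0$. A closed orbit would thus develop to a closed geodesic of $E$, and there is none. The lifts of the cores are lines. ∎

### Invariant blocks

We now extend $\alpha_0$ to all of $V$. Near each open torus we use the form (1), with $\rho=\cosh kr$. If one side is a tangent block, this is the continuation of its form. If both sides are invariant blocks, we take $k=0$. In each case $\partial_\vartheta$ has period $1$. By Lutz's theorem, we may assume that each invariant block agrees with this model on a collar $r\le0$.

It remains to choose $H$ on each invariant block. On the collars take $H=\rho_1(r)\sin\phi$, where $\rho_1-1$ is obtained by cutting off $\rho-1$ at distance $\delta$ from the torus. Extend $H$ with $|H|\le1$ outside these collars. Do this so that $\{|H|<1\}$ is a thin neighborhood of $\Gamma$, foliated by regular levels parallel to $\Gamma$. Then $H=\pm1$ near the cone points and the closed tori.

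For small $\delta$, the orbits in the block are of two kinds.

- **(I1)** An orbit in $\{|H|<1\}$ follows a component of $\Gamma$, with $\{H>0\}$ on the left. Every orbit that crosses a strip is of this kind.
- **(I2)** An orbit in $\{|H|\geq1\}$ stays in the block and has no closed lift to $\widetilde V$.

To see (I2), note that such an orbit is either a fiber or stays within $O(\delta)$ of a ridge. Near a ridge the Reeb field is $O(\delta)$-close to $\pm\partial_\vartheta$.

Finally, extend $\alpha_0$ over the toric layers by $T^2$-invariant contact forms. The smoothing of the resulting form $\alpha_0$ on $V$ is isotopic to $\xi$.

## 6 Flux lemma

We now write $\Omega$ for the sum of the forms $\Omega$ of all blocks. We would like a smoothing $\alpha_0+\varepsilon\eta$ with $d\eta=-\Omega$, but $\Omega$ need not be exact. This is the obstruction from Stokes' theorem noted in [CH, Remarque 7.1]. We cancel the class of $\Omega$ by forms that do not disturb the dynamics.

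A *chord* is a geodesic segment in a tangent block that joins two strips and avoids the cone points. A closed curve is *harmless* if it is made of chords, run in either direction, and arcs in strips, or if it lies in a toric layer.

**Lemma 6.1.** *Unless $V$ is a single closed flat block, the fiber of each tangent block with a vortex is a real linear combination of harmless curves in $H_1(V;\mathbb R)$.*

*Proof.* Suppose that $\nu\in H^1(V;\mathbb R)$ vanishes on harmless curves, and that $\nu(h)=2\pi n$ for the fiber $h$ of such a block $B$.

**Step 1: $B$ is flat.** Take a section of $N_0$. Orient its boundary curves $s_i$ in the direction of $\partial_\vartheta$, and write $\int_{s_i}d\phi=-2\pi a_i$. By the Poincaré–Hopf theorem, $\sum a_i=-\chi(F_0)$.

On $\partial B$ the class $\nu$ vanishes on the ridges, which are parallel to harmless curves. So $\nu(s_i)=-2\pi a_i$ there. On $\partial U_j$ it vanishes on the meridian, so $\nu(s_j)=\theta_j-2\pi a_j$. The sum of the $s_i$ is null-homologous, which gives $\mathcal A(B)=0$.

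Thus $F$ is a flat disc, and $\nu|_B=[\psi]$.

**Step 2: $F$ has exactly two cone points, both of angle $\pi$.** Push $\partial F$ inward through parallel geodesics until it first meets a cone point $p$. It sweeps out an embedded open cylinder, since an earlier self-contact would close $F$ up into a Möbius band. This cylinder occupies a sector of angle $\pi$ at $p$, so $\pi\le\theta_p<2\pi$.

Suppose that $\theta_p>\pi$. Cut the remaining sector by a short segment, symmetric about its bisector, and prolong the segment across the cylinder at both ends. This gives a chord of $UF$ that enters with angle $\phi_1$, where $0<|\phi_1|<\pi/2$, and leaves with angle $\pi-\phi_1$. The opposite geodesic enters with angle $-\phi_1$ and leaves with angle $\pi+\phi_1$.

Follow the first chord, then the second one backward, joining them by arcs in the two strips. The integral of $\psi$ over this closed curve is $4\phi_1\neq0$. A multiple of it lifts to a harmless curve in $B$, a contradiction.

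So $\theta_p=\pi$, and the inner boundary of the cylinder folds onto itself at $p$. The two sheets stay together until they reach the next cone point. They cannot both pass through it, because its angle is less than $2\pi$. So the fold ends there, at a second point of angle $\pi$.

**Step 3: the fiber of $\psi$ has positive genus.** The closed form $\psi$ defines a fibration of $B$ over the circle. Suppose its fiber is planar. Filling along the boundary of the fiber then gives a Seifert fibration of $S^1\times S^2$, so $\mu_1+\mu_2\in\mathbb Z$.

By Step 2, $\mu_1=(2a-1)/2n$. Apply (2) to both solid tori. It shows that $\mu_1$ is the only possible fraction with denominator less than $n$ in $[\frac{a-1}n,\frac an]$. For $n\geq2$ this forces $\mu_1=\frac{a-1}{n-1}$, hence $\mu_1=\frac12$. For $n=1$ we get $\mu_1=\frac12$ directly. Then $q=2$ and $m=1$ at both points, so $B$ has no vortex, a contradiction.

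By Lemma 8.1 below, $B$ now contains a pre-Lagrangian torus parallel to $\partial B$. By Proposition 3.3, $h$ is homologous to a curve in a toric layer. Hence $\nu(h)=0$, a contradiction. ∎

**Proposition 6.2.** *Unless $V$ is a single closed flat block with a vortex, $\xi$ is isotopic to the kernel of a contact form $\alpha$ whose Reeb flow has the following properties. In the tangent blocks it is as in Lemma 5.4. In the invariant blocks it satisfies* (I1) *and* (I2)*. In the toric layers it is linear on each torus.*

*Proof.* The class of $\Omega$ is Poincaré dual to a combination of the fibers in Lemma 6.1. Choose finitely many harmless curves that span these fibers, and choose the support of $\kappa$ to avoid their chords. We get a closed $2$-form $\omega$, cohomologous to $\Omega$, that is a sum of forms of two kinds.

The first kind is $T^2$-invariant, supported in a toric layer, and zero on each torus.

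The second kind is supported in a thin tube around a curve made of chords and arcs, after the arcs have been pushed into the collars of the adjacent invariant blocks. Along the chords we take the tube to be a flow box, so that $i_X\omega=0$ in the tangent blocks. The rest of the tube lies in a compact part of the collars where $|H|<1$.

Choose $\eta$ with $d\eta=\omega-\Omega$, and set $\alpha=\alpha_0+\varepsilon\eta$. This is a smoothing of $\alpha_0$, because $-\psi\wedge\Omega>0$ along the cores.

The oriented orbits depend only on $d\alpha$. In the tangent blocks they are those of Lemma 5.4, and in the toric layers they remain linear. In the invariant blocks they change only on the support of $\omega$. There the flow is transverse to the tori $r=\text{const}$. So for small $\varepsilon$ the orbits still cross the collar within the same component of $\{|H|<1\}$. ∎

## 7 Proof of the theorem

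We lift the Reeb flow of Proposition 6.2 to $\widetilde V$. Ridges are orbits, and the flow is transverse to the strips.

A *hub* is a lift of a tangent block other than a Klein block. A lift of a Klein block lies over a flat strip. It is invariant under $\partial_\vartheta$, with $H=\sin\phi$, and satisfies (I1) and (I2).

A *corridor* is a connected component of the union of the lifts of invariant blocks and Klein blocks. It has the form $S\times\mathbb R$, where $S$ is a simply connected surface with a multicurve $\Gamma$. Translation by $1$ is the restriction of a deck transformation $g$. Every wall of a hub bounds a corridor.

The components of $S\setminus\Gamma$ are called *regions*. A *corner* of a region is an interval in which it meets a wall of $\partial S$. Each corner contains one ridge. We say that it is *capped* if there is a cap at that ridge on the side away from the corridor.

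**Lemma 7.1.** (a) *The multicurve $\Gamma$ has no closed component.*

(b) *No compact region has all its corners capped.*

(c) *Suppose that a compact region has exactly one corner on the wall $W$, and that its other corners are capped. Then there is a cap at that corner on the corridor's side of $W$.*

*Proof.* We work in the tight manifold $\widetilde V/\langle g^N\rangle$, in which the corridor becomes $S\times S^1$. By Giroux's criterion [Gi3], an invariant structure is overtwisted if its multicurve is disconnected and has a component bounding a disc. If $\Gamma$ had a closed component, it would be disconnected: either $S$ meets a wall, or an infinite orbifold group acts properly on $(S,\Gamma)$. This proves (a).

For (b) and (c), translate the caps by powers of $g$ to make them disjoint. Take $N$ so large that they embed disjointly in the quotient. Attaching a bypass across three distinct parallel ridges adds an invariant layer, in which the two arcs of $\Gamma$ next to the middle ridge are joined [Ho1]. So attaching the caps closes off the capped corners. In case (b) this creates a circle bounding a disc, which is impossible. In case (c) it creates an arc that cuts off a single ridge of $W$, which gives the required cap. ∎

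Let $W$ be a wall of a hub $\widetilde B$, and number its strips by increasing $\phi$. An *excursion from $W$* is an orbit segment with both ends on $W$ and interior disjoint from $W$. It may lie on either side. It starts and ends in different strips.

**Lemma 7.2.** *If an excursion from $W$ goes from strip $i$ to strip $j$, then $B$ has sign $\sigma=\operatorname{sign}(j-i)$. In particular, $j>i$.*

*Proof.* We use induction on the number of times the excursion crosses walls of hubs.

**Case 1: the excursion lies on the side of $\widetilde B$.** It consists of segments in $\widetilde B$ and of excursions from other walls of $\widetilde B$, to which the induction hypothesis applies.

If $B$ had no sign, there would be no such excursions and no vortices. The orbit would then be a geodesic that returns to the same boundary line, which is impossible. So $B$ has sign $+$.

The function $e\circ D$ is nondecreasing along the segments, by Lemma 5.4. It increases across each of the other excursions, since they end in higher strips. Hence $j>i$.

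**Case 2: the excursion lies on the side of the corridor $S\times\mathbb R$.** By (I1) it follows arcs of $\Gamma$, separated by excursions from other walls of the corridor into the adjacent hubs. Replace each of these excursions by the segment of $\partial S$ joining its ends. Close the path by the segment of $W$ from $j$ to $i$. This gives a cycle $\gamma$ in $\Gamma\cup\partial S$.

Orient each corner from the arc of $\Gamma$ that arrives at the wall to the arc that leaves it. This is the boundary orientation for regions where $H>0$, and the opposite orientation for the other regions.

Since $S$ is simply connected, $\gamma$ bounds a finite integral combination of compact regions. All corners of a given region are therefore traversed by $\gamma$ the same algebraic number of times. If this number is not zero, the region is compact.

The closing segment starts at an arriving arc, so it traverses its first corner positively. No other part of $\gamma$ runs along $W$. The region $P$ at that corner is thus compact, and each of its corners is traversed positively by some part of $\gamma$.

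Consider a corner of $P$ on a wall $W'\neq W$. It is oriented in the direction of an excursion into the adjacent hub. By induction, that direction is the sign of the hub. By Lemma 4.1, the corner is capped.

The corners of $P$ on $W$ are oriented from $j$ toward $i$, that is, in the direction $-\sigma$. At such a corner, an outer cap of $\widetilde B$ has sign $\sigma$ and an inner cap has sign $-\sigma$.

If $P$ has only one corner on $W$, Lemma 7.1(c) gives an outer cap there, and $B$ has sign $\sigma$.

If $P$ has several corners on $W$, then $P$ and $W$ enclose a compact part of $S$. An innermost arc of $\Gamma$ in this part gives an outer cap, so $B$ has some sign. If that sign were $-\sigma$, Lemma 4.1 would cap all the corners of $P$ on $W$, contradicting Lemma 7.1(b). So $B$ has sign $\sigma$. ∎

*Proof of Theorem 1.3.* One implication was explained after Theorem 1.1. Conversely, let $\xi$ be universally tight. If $V$ is a single closed flat block with a vortex, apply Lemma 8.2 below. Otherwise take the form $\alpha$ of Proposition 6.2.

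A contractible periodic orbit lifts to a closed orbit in $\widetilde V$. If this lift crossed a wall of a hub, it would be a cyclic concatenation of excursions from that wall. Each would end in a higher strip by Lemma 7.2, which is absurd.

So the closed orbit lies in one hub, one corridor or one lift of a toric layer. Lemma 5.4 excludes hubs. Properties (I1) and (I2), with Lemma 7.1(a), exclude corridors. In a lift of a toric layer the orbits are straight lines. Hence $\alpha$ has no contractible periodic orbit. ∎

## 8 The case of fibrations over the circle

Let $B$ be a flat block with a vortex. The form $\psi$ is then closed and nonsingular, and $\psi\wedge d\lambda=0$.

The first lemma is a contact version of Roberts's use of the genus of a fiber to change the boundary slope of a foliation [Ro].

**Lemma 8.1.** *Suppose that $F$ is a disc and that the fiber $P$ of the fibration defined by $\psi$ has positive genus. Then $(B,\xi)$ contains a pre-Lagrangian torus parallel to $\partial B$.*

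*Proof.* For a $1$-form $\beta$ that is closed on each fiber, write $\beta\wedge d\beta=\psi\wedge\Theta$. Let $Q(\beta)$ be the function on the circle obtained by integrating $\Theta$ over the fibers.

Suppose that $\beta$ vanishes near $\partial B$, and let $v(t)$ be its class in the first cohomology of the capped fiber. Then $Q(\beta)=-\langle v,\dot v\rangle$, where $\langle\,,\rangle$ is the intersection form. The monodromy has finite order, so it acts by a rotation on some symplectic plane in this cohomology. Let $v(t)$ turn in that plane in the appropriate direction, and represent it equivariantly by compactly supported forms. This gives a form $\beta'$ with $Q(\beta')>0$.

Lengthen the flat collar of $F$. This makes $Q(\lambda)$, the area of a fiber, as large as we like, and does not change the terms involving $\beta'$. We may therefore assume that $Q(\beta_u)>0$ for all $u\in[0,1]$, where
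$$\beta_u=(1-u)\lambda+u\beta'.$$

On each fiber, $\Theta$ has the same integral as a positive area form. The Poincaré lemma with parameters then gives forms $\gamma_u$ with
$$\beta_u\wedge d\beta_u+\psi\wedge d\gamma_u>0,$$
and with $\gamma_u=-\delta r\,d\vartheta$ near the boundary, for a small $\delta>0$. For small $s>0$, all the forms
$$\zeta_u=\psi+s\beta_u+s^2\gamma_u$$
are contact, since $\zeta_u\wedge d\zeta_u=s^2(\beta_u\wedge d\beta_u+\psi\wedge d\gamma_u)+O(s^3)$.

The same computation shows that $\psi+s\lambda+ts^2\gamma_0$ is contact for $0<t\le1$. By (3), $\zeta_0$ defines a deformation of $\xi|_B$.

Near the boundary, $\zeta_u=d\phi+s(1-u)\lambda-s^2\delta r\,d\vartheta$. The boundary is convex for $u<1$, and $\zeta_1$ has a toric collar. For $u$ close to $1$, deform $\zeta_u$ relative to the boundary so that it equals $\zeta_1$ outside a thinner collar. The result contains a pre-Lagrangian torus parallel to $\partial B$. ∎

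For closed blocks we use two theorems about cooriented $C^2$ foliations of closed manifolds.

- **Vogel [Vo].** Suppose the foliation has no closed leaf of genus at most one, and is neither a foliation by planes nor by cylinders. Then it has a $C^0$-neighborhood in which all positive contact structures are isotopic.
- **Zung [Zu].** Suppose the foliation has no invariant transverse measure. Then it is $C^0$-approximated by positive contact structures that have a Reeb field transverse to it. These structures are hypertight.

**Lemma 8.2.** *If $V=B$ is closed, then $\xi$ is hypertight.*

*Proof.* Since $B$ is flat and has a vortex, its base orbifold has negative orbifold Euler characteristic. The fundamental group of each leaf of $\ker\psi$ contains the commutator subgroup of $\pi_1(V)$, so it is not abelian. Vogel's theorem gives an open neighborhood $\mathcal U$ of $\ker\psi$. By (3), every positive contact structure in $\mathcal U$ is isotopic to $\xi$. By Zung's theorem, it suffices to find in $\mathcal U$ a smooth foliation without invariant transverse measure.

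Approximate $\psi$ by a closed form $dt$ that defines a fibration in $\mathcal U$. Its fibers have genus at least two. On such a surface, any two nonseparating curves are joined by a chain in which consecutive curves are disjoint and have connected complement.

We can therefore cover the circle by open intervals $I_i$ and choose a family of curves $c_i\times\overline{I_i}$ over each of them. We arrange that these annuli are disjoint and have connected complement in every fiber. Let $\eta_i$ be closed $1$-forms over $\overline{I_i}$ dual to the annuli, with disjoint supports. Let $f_i(t)\geq0$ be positive exactly on $I_i$. The form
$$dt+\varepsilon\sum_i f_i(t)\,\eta_i$$
is integrable, and for small $\varepsilon$ its kernel lies in $\mathcal U$.

Outside the supports, an invariant transverse measure is given by a finite measure in the variable $t$. Holonomy across $c_i$ shows that this measure is invariant under the time-$\varepsilon$ map of $f_i\,\partial_t$. That map has no fixed point in $I_i$, so the measure vanishes on $I_i$. Every leaf leaves the supports, so the transverse measure is zero. ∎
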